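\documentclass[11pt]{amsart}

\usepackage{palatino, mathpazo}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\z}{{\bf z}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Finite-gap potentials and quasi-modular forms]
{Elliptic finite-gap potentials, hyperelliptic curves and quasi-modular forms}
\author{Claude}
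\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-gap potential on a torus $E_\tau$ has a hyperelliptic spectral curve which covers $E_\tau$. The basic example is the Lam\'e curve, of genus $n$ and degree $\tfrac12 n(n+1)$. We count all such curves. On every torus, the number of those of genus $g$ and degree $d$, with multiplicity, is MacMahon's generalized divisor sum $A_g(d)$. For each $d$, on all but finitely many tori, they are smooth and have multiplicity one. This determines the components of the elliptic locus of Airault, McKean and Moser.

As applications, we show that even finite-gap potentials with arbitrarily many extra poles are counted by $\prod (1-t^j)^{-6}$, and that the self-adjoint spectra on any rectangular torus are classified by partitions. We also construct pre-modular forms of weight $dA_g(d)$ which include those of Lin and Wang.
\end{abstract}

\maketitle
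\small
\tableofcontents
\normalsize
\setcounter{section}{-1}

\section{Introduction}

Throughout, $E=E_\tau=\CC/\Lambda$ is the torus with lattice $\Lambda=\ZZ+\ZZ\tau$, $\tau\in\HH$. We put $T=\im\tau$ and $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$. The subject of this paper is the equation
\begin{equation}\label{ode}
w''=(I(z)+B)\,w,\qquad B\in\CC,
\end{equation}
where the potential $I$ is an elliptic function on $E$.

For the Lam\'e potential $I=n(n+1)\wp$, the Floquet solutions of \eqref{ode} are parametrized by a hyperelliptic curve $\bar X_n$ of genus $n$. Chai, Lin and Wang \cite{CLW} based their study of the mean field equation $\triangle u+e^u=8\pi n\delta_0$ on this curve. Lin and Wang \cite{LW} showed that the addition map $\bar X_n\to E$ has degree $\tfrac12n(n+1)$, and built from it a pre-modular form $Z_n$ of that weight whose non-trivial zeros give the solutions. We ask how many curves of this kind lie over $E$, in each genus and each degree.

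A meromorphic potential $I$ is \emph{finite-gap} if $L=\p_z^2-I$ commutes with a differential operator of odd order. If $2g+1$ is the least such order, there is a unique monic operator $P$ of this order with
$$
[L,P]=0,\qquad P^2=\ell(L)
$$
for some polynomial $\ell$. We call $\ell$ the \emph{spectral polynomial} and $g$ the \emph{genus}. Adding a constant to $I$ translates the variable of $\ell$, and we identify polynomials which differ in this way. The elliptic finite-gap potentials are characterized as follows \cite{DG, GW, GUW}: \smallskip

\emph{They are the functions $I=\sum_j n_j(n_j+1)\wp(z-p_j)+{\rm const}$, with distinct $p_j\in E$ and integers $n_j\ge1$, such that for every $i$}
\begin{equation}\label{locus}
\sum_{j\ne i}n_j(n_j+1)\,\wp^{(2l-1)}(p_i-p_j)=0,\qquad l=1,\dots,n_i .
\end{equation}

The \emph{degree} of $I$ is $d=\sum\tfrac12n_j(n_j+1)$. We do not require $\Lambda$ to be the full period lattice of $I$. When all $n_j=1$, the system \eqref{locus} defines the \emph{elliptic locus}
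$$
\mathcal A_d(E)=\Big\{\{p_1,\dots,p_d\}\subset E\ \Big|\ p_i\ne p_j,\ \sum_{j\ne i}\wp'(p_i-p_j)=0\Big\},
$$
on which the poles of the elliptic solutions of the KdV equation move.

The problem of describing $\mathcal A_d(E)$ goes back to Airault, McKean and Moser \cite{AMM}. Following Krichever \cite{Kr}, Treibich and Verdier \cite{TV} identified the spectral curves with \emph{hyperelliptic tangential covers} of $E$ and proved that there are finitely many in each degree. Many families have been constructed since \cite{Sm, T1}, and density theorems are known \cite{CPP}. To our knowledge the number of these curves has been found only in special cases, which are recalled below.

The answer is given by MacMahon's generalized divisor sums \cite{Mac}:
\begin{equation}\label{mac}
A_g(d)=\sum_{\substack{0<k_1<\dots<k_g,\ m_j>0\\ k_1m_1+\dots+k_gm_g=d}}m_1m_2\cdots m_g .
\end{equation}
For each $g$, the series $\sum_dA_g(d)t^d$ is a quasi-modular form of mixed weight at most $2g$, by a theorem of Andrews and Rose \cite{AR}.

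\begin{theorem}[$=$ Theorem \ref{t:count} + Corollary \ref{c:locus}]\label{main}
Let $d\ge1$.
\begin{itemize}
\item[(1)] On every torus and for every $g \ge 1$, the finite-gap potentials of genus $g$ and degree $d$ have exactly $A_g(d)$ spectral polynomials, counted with the multiplicities defined in \S\ref{s:geom}.
\item[(2)] On all tori outside finitely many isomorphism classes, these polynomials are square-free and all the multiplicities equal one.
\item[(3)] On such a torus, $\mathcal A_d(E)$ has exactly $A_g(d)$ irreducible components of dimension $g$. The components are pairwise disjoint, and the closure of each is the bijective image of a hyperelliptic Jacobian.
\end{itemize}
\end{theorem}

We call the tori in (2) \emph{$d$-general}. Since $A_g(d)=0$ for $d<\tfrac12g(g+1)$ and $A_g(\tfrac12g(g+1))=1$, the Lam\'e curve is the leading term of MacMahon's series, and the degree found in \cite{LW} is its leading exponent.

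The proof does not use the system \eqref{locus}. We show that the spectral polynomials form a finite branched covering of $\HH$, and we compute its degree at the cusp. A long torus contains a circle far from all $d$ poles, and on this circle \eqref{ode} is a small perturbation of the free Hill equation. This forces the spectral curve to be close to a soliton curve with integer wave numbers $k_1<\dots<k_g$. In suitable coordinates which smooth its nodes, double periodicity then reads
$$
\tilde\xi_j^{\,m_j}=e^{2\pi ik_j\tau},\qquad j=1,\dots,g,
$$
and this system has $m_1\cdots m_g$ solutions.

Much of the earlier work concerns the even potentials
\begin{equation}\label{even}
I=\sum_{i=0}^3n_i(n_i+1)\wp(z-\tfrac12\omega_i)+2\sum_{j=1}^h\big(\wp(z-p_j)+\wp(z+p_j)\big).
\end{equation}
Here $n_i\in\ZZ_{\ge0}$, and the points $\pm p_j\notin E[2]$ need not be distinct. For $h=0$ these are the Darboux--Treibich--Verdier potentials. The counts $6$ and $27$ for $h=1,2$ appear in Treibich's work \cite{T1, T2}. Chou, Wang and Wu \cite{CWW} treat $h\le4$ and leave the general count as a conjecture. By keeping track of the periodicity type of each root of $\ell$ we obtain it for all $h$.

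\begin{theorem}[$=$ Theorem \ref{t:even}]\label{main-even}
Fix $n_0,\dots,n_3$ and $h$, and let $d=\sum\tfrac12n_i(n_i+1)+2h$. On a $d$-general torus, the number of finite-gap potentials \eqref{even} is the coefficient of $t^h$ in
$$
\prod_{j\ge1}(1-t^j)^{-6}=1+6t+27t^2+98t^3+315t^4+\cdots .
$$
\end{theorem}

On a rectangular torus one may ask which potentials give self-adjoint Hill operators. Ince \cite{Ince} proved that $n(n+1)\wp(x+\tfrac12\tau)$ opens exactly the first $n$ gaps. Chen and Lin \cite{CL} determined when a Darboux--Treibich--Verdier potential has real and distinct band edges. The general classification has no exceptional tori.

\begin{theorem}[cf.~Theorem \ref{t:real}]\label{main-real}
Let $\tau\in i\RR_{>0}$. Consider the finite-gap potentials $I$ of degree $d$ on $E_\tau$ which are real and pole-free on $\RR$. Up to translation, the spectra of $-\p_x^2+I$ on $L^2(\RR)$ are in bijection with the partitions of $d$. The $k$-th gap is open if and only if $k$ is a part of the partition.
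\end{theorem}

Ince's case is the partition $1+2+\dots+n$. In \S\ref{s:pre} we return to mean field equations and extend $Z_n$ to a pre-modular form $Z_{g,d}$ of weight $dA_g(d)$.

MacMahon's series also occur in Rose's count of hyperelliptic curves on abelian surfaces \cite{Rose}; see also \cite{BOPY}. Our arguments use no Gromov--Witten theory.

\section{Geometry of $\cS_{g,d}\to\HH$}\label{s:geom}

In this section we construct the space of spectral polynomials and show that it is finite over $\HH$. We begin with the facts needed from finite-gap theory.

Let $g\ge1$. Let $\cP_g\cong\CC^{2g}$ be the space of monic polynomials of degree $2g+1$ modulo translation; those whose roots sum to zero are a set of representatives. For a monic $\ell$ let $Y_\ell=\{C^2=\ell(B)\}$, and let $X_\ell=Y_\ell\cup\{\infty\}$ be its completion by a smooth point. This is an integral curve of arithmetic genus $g$, with involution $\iota(B,C)=(B,-C)$. Near $\infty$ we write $B=\kappa^2$, with $C\sim\kappa^{2g+1}$.

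For $z\in\CC$, let $\cL_z\in\Pic^0X_\ell$ be the sheaf of functions $f$ which are holomorphic away from $\infty$ and for which $e^{-z\kappa}f$ is holomorphic at $\infty$. It does not change when $B$ is translated.

\begin{theorem}[Krichever correspondence, {\cite{Mu}, \cite[\S\S5--9]{SW}}]\label{t:kr}
Let $\cF\in\Pic^{g-1}X_\ell$, and trivialize $\cF(\infty)$ near $\infty$.
\begin{itemize}
\item[(1)] For $z$ outside a discrete set, $H^0(\cF\otimes\cL_z)=0$. For such $z$ there is a unique holomorphic section $\psi(z,\cdot)$ of $\cF$ on $Y_\ell$ with $\psi=e^{z\kappa}(1+O(\kappa^{-1}))$ at $\infty$. It varies holomorphically with $(\ell,\cF,z)$.
\item[(2)] There is a meromorphic potential $I_\cF$ such that, for each $x=(B,C)\in Y_\ell$, $\psi(\cdot,x)$ is a non-zero meromorphic solution of \eqref{ode}. The map $\cF\mapsto I_\cF$ is a bijection from $\Pic^{g-1}X_\ell$ onto the set of finite-gap potentials with spectral polynomial $\ell$, and $P\psi=C\psi$.
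\item[(3)] Suppose that $X_\ell$ is smooth, with Riemann matrix $\Omega$. Let $\Psi$ be the differential with zero $a$-periods whose only singular part is $d\kappa$ at $\infty$, and let $2\pi iU$ be its vector of $b$-periods. Then $\cL_z$ is the point $zU$ of $\CC^g/(\ZZ^g+\Omega\ZZ^g)$, and
$$
I_\cF(z)=-2\p_z^2\log\theta(zU+z_\cF;\Omega)+{\rm const},
$$
where $z_\cF \in \CC^g$ represents $\cF$.
\end{itemize}
\end{theorem}

The references allow torsion-free sheaves and operators $P$ of any odd order. The sheaf is invertible exactly when all joint eigenspaces of $L$ and $P$ are lines. This means that no $L-B$ divides $P$, that is, that $P$ has minimal order. Thus (2) is the case of invertible sheaves.

The uniqueness of $\psi$ gives
\begin{equation}\label{sym}
I_{\cF\otimes\cL_a}(z)=I_\cF(z+a),\qquad I_{\iota^*\cF}(z)=I_\cF(-z).
\end{equation}
Hence $\omega$ is a period of $I_\cF$ if and only if $\cL_\omega$ is trivial. Equivalently, there is a holomorphic unit $M_\omega$ on $Y_\ell$ with $M_\omega=e^{\omega\kappa}(1+O(\kappa^{-1}))$. It is unique, and it satisfies $\psi(z+\omega,\cdot)=M_\omega\psi(z,\cdot)$ and $M_\omega\cdot\iota^*M_\omega=1$.

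Write $2M_\omega=\Delta_\omega(B)+C\,G_\omega(B)$ with entire functions $\Delta_\omega$ and $G_\omega$. Then $\Delta_\omega$ is the Hill discriminant of \eqref{ode} along \emph{any} pole-free line $z_0+\RR\omega$, and
\begin{equation}\label{pell}
\Delta_\omega^2-4=\ell\,G_\omega^2 .
\end{equation}

The groups $\Pic^0X_\ell$ form a smooth separated group scheme of relative dimension $g$ over $\cP_g$ \cite[\S9.3, Theorem 1]{BLR}, and $\cL_z$ is holomorphic in $(\ell,z)$. Therefore
\begin{equation}\label{def-S}
\cS_g:=\{(\ell,\tau)\in\cP_g\times\HH\mid \cL_1\cong\mathcal O,\ \cL_\tau\cong\mathcal O\}
\end{equation}
is a closed analytic subspace, locally given by $2g$ equations.

For $(\ell,\tau)\in\cS_g$, the degree of $I_\cF$ is $\frac1{4\pi i}\oint zI_\cF\,dz$, taken around a general period parallelogram. This integer is continuous in $(\ell,\tau,\cF)$. So it is independent of $\cF$, and the locus $\cS_{g,d}$ where it equals $d$ is open and closed in $\cS_g$. In the same way, $\Delta_1$ and $\Delta_\tau$ vary continuously on $\cS_g$, locally uniformly in $B$.

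The fiber $\cS_{g,d}(\tau)$ is the set of spectral polynomials counted in Theorem \ref{main}. The \emph{multiplicity} of one of its points is its multiplicity as a zero of the $2g$ equations \eqref{def-S} on $\cP_g$, with $\tau$ fixed.

We need the following standard perturbation lemma.

\begin{lemma}\label{l:hill}
Let $I$ be $\omega$-periodic, with $|I|\le\delta$ on a line $z_0+\RR\omega$. Then every zero of $\Delta_\omega^2-4$ is within distance $\delta$ of $-(\pi k/\omega)^2$ for some integer $k\ge0$.

If $\omega=1$ and $\delta<1$, there is one zero with $k=0$ and there are two for each $k\ge1$, counted with multiplicity. At these zeros $\Delta_1=2(-1)^k$.
\end{lemma}

\begin{proof}
A zero is an eigenvalue of $\p_z^2-I$ on $2\omega$-periodic functions on the line. This is a perturbation of norm at most $\delta$ of the normal operator $\p_z^2$, which gives the first claim. For the second, replace $I$ by $sI$ with $0\le s\le1$, and apply the argument principle to $\Delta_1\mp2$ on the circles $|B+\pi^2k^2|=1$. At $s=0$ we have $\Delta_1=2\cosh\sqrt B$.
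\end{proof}

\begin{theorem}\label{t:finite}
The projection $\cS_{g,d}\to\HH$ is proper and has finite fibers. Let $\HH'\subset\HH$ be a domain and let $\cS'$ be open and closed in its preimage. Then the number of points of $\cS'$ over $\tau\in\HH'$, with multiplicity, is constant.
\end{theorem}

\begin{proof}
Let $\tau$ range over a compact set. Represent a point of $\cS_{g,d}(\tau)$ by the spectral polynomial $\ell$ of a potential
\begin{equation}\label{norm-I}
I=2\sum_{j=1}^d\wp(z-p_j),
\end{equation}
where repetitions among the $p_j$ are allowed. In each of the directions $1$ and $\tau$ there is a line whose distance from the poles is bounded below. On these lines $I$ is uniformly bounded. By \eqref{pell} and Lemma \ref{l:hill}, the roots of $\ell$ are at bounded distance from both rays $\RR_{\le0}$ and $\tau^{-2}\RR_{\le0}$. The rays are distinct since $\tau\notin\RR$, so the roots are bounded. This proves properness.

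The fibers are compact analytic subsets of $\CC^{2g}$, hence finite. The last assertion follows from properness and from the conservation of multiplicity for isolated zeros of $2g$ holomorphic functions of $2g$ variables.
\end{proof}

\section{The fiber near $\tau=i\infty$}\label{s:cusp}

We now prove Theorem \ref{main}. The first step is to locate the roots of $\ell$ when $T$ is large.

\begin{lemma}\label{l:cusp}
There is $T_0=T_0(d)$ such that each point of $\cS_{g,d}$ with $T>T_0$ is represented by
\begin{equation}\label{ell}
\ell(B)=B\prod_{j=1}^g\big((B-c_j)^2-\xi_j\big),
\qquad |c_j+\pi^2k_j^2|+|\xi_j|=O(e^{-\pi T/d}),
\end{equation}
for some integers $0<k_1<\dots<k_g$. The implied constant depends only on $d$. Moreover $M_1=1$ at the root $0$, and $M_1=(-1)^{k_j}$ at the roots $c_j\pm\sqrt{\xi_j}$.
\end{lemma}

\begin{proof}
Take $I$ as in \eqref{norm-I}. Some horizontal line has distance at least $T/2d$ from all its poles. The expansion
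$$
\wp(z)+\frac{\pi^2}3=\sum_{n\in\ZZ}\frac{\pi^2}{\sin^2\pi(z+n\tau)}-\sum_{n\ne0}\frac{\pi^2}{\sin^2\pi n\tau}
$$
shows that $I+\tfrac23\pi^2d=O(e^{-\pi T/d})$ on this line. Apply Lemma \ref{l:hill} to this potential. By \eqref{pell}, its spectral polynomial has one root near $0$, either no root or two roots near each $-\pi^2k^2$ with $k\ge1$, and no other roots. Now translate the first root to $0$.
\end{proof}

The vector $k=(k_1,\dots,k_g)$ is locally constant on the part of $\cS_{g,d}$ over $\{T>T_0\}$. By Theorem \ref{t:finite}, the total multiplicity of the points with a given $k$ is constant on this half plane, and only finitely many $k$ occur. So we may fix $k$ and then take $T$ as large as we wish.

The parameters $(c,\xi)$ in \eqref{ell} are coordinates on a small neighborhood $V\subset\cP_g$ of the point $B\prod(B+\pi^2k_j^2)^2$. We compute the periods on $V$ in the usual way (cf.~\cite[Chapter III]{Fay}).

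Let $D_j$ be the unit disc about $-\pi^2k_j^2$. Outside these discs, $X_\ell$ is the $\kappa$-sphere with $2g$ holes, around the points $\pm\pi ik_j$. Over $D_j$ it is the neck
$$
vv'=\xi_j,\qquad v,v'=B-c_j\pm\sqrt{(B-c_j)^2-\xi_j},
$$
where $v$ is the large coordinate on the side of $+\pi ik_j$. Let $a_j$ run counterclockwise around the hole at $\pi ik_j$. Choose a path from $B=0$ to a root in $D_j$, which is fixed outside $D_j$ and avoids the other discs. Let $b_j$ be its preimage, oriented from the hole at $-\pi ik_j$ through $\kappa=0$ to the hole at $\pi ik_j$.

Let $\phi_j$ be the combination of the forms $B^l\,dB/C$, $0\le l<g$, with $\int_{a_i}\phi_j=\delta_{ij}$. Let $\Psi=(B^g+\cdots)\,dB/2C$ have zero $a$-periods. At $\xi=0$, with $\kappa_j=\sqrt{c_j}$ close to $\pi ik_j$,
$$
\phi_j=\frac1{2\pi i}\,d\log\frac{\kappa-\kappa_j}{\kappa+\kappa_j},\qquad\Psi=d\kappa .
$$
So these forms exist and are holomorphic in $(c,\xi)\in V$. On the $i$-th neck each of them can be written as $(\alpha+vf_1(v)+v'f_2(v'))\,dv/v$, where $2\pi i\alpha$ is its $a_i$-period. Its integral across the neck is $\alpha\log\xi_i$ plus a holomorphic function on $V$. Hence
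\begin{equation}\label{periods}
U_i:=\frac1{2\pi i}\int_{b_i}\Psi,\qquad
\Omega_{ij}:=\int_{b_i}\phi_j=\frac{\delta_{ij}\log\xi_i+\rho_{ij}}{2\pi i},
\end{equation}
with $U_i$ and $\rho_{ij}$ holomorphic on $V$, and $U_i(c,0)=\kappa_i/\pi i$.

If no $\xi_j$ vanishes, the basis $a_j,b_j$ becomes canonical after adding $a$-cycles to the $b_j$. This changes $\Omega$ by an integer matrix and does not change $U$.

\begin{proposition}\label{p:eq}
Let $V$ be sufficiently small and $\ell\in V$. Then $(\ell,\tau)\in\cS_{g,d}$ if and only if no $\xi_j$ vanishes and
\begin{equation}\label{bethe}
U=k,\qquad m':=\tau k-\Omega m\in\ZZ^g
\end{equation}
for some $m\in\ZZ_{>0}^g$ with $k\cdot m=d$. The vector $m$ is unique, and
\begin{equation}\label{dlog}
d\log M_1=\Psi,\qquad d\log M_\tau=\tau\Psi-2\pi i\sum m_j\phi_j .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{periods} we may choose $K>0$ and shrink $V$ so that
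$$
|U_i-k_i|<\tfrac12,\qquad|\im\Omega_{ij}|\le K\quad(i\ne j),\qquad\im\Omega_{ii}>gK(k_g+1)+1 .
$$

Suppose that $\cL_\omega$ is trivial. The periods of $d\log M_\omega$ lie in $2\pi i\ZZ$, so
$$
d\log M_\omega=\omega\Psi-2\pi i\sum m_j\phi_j,\qquad m\in\ZZ^g .
$$
If $\xi_j=0$ then $m_j=0$, because $M_\omega$ is a unit at the node. Integration over the $b_i$ gives $\omega U-\Omega m\in\ZZ^g$, where the terms with $m_j=0$ are omitted. In particular $\im(\omega U)=(\im\Omega)m$. Let $|m|=\max|m_j|$. The row in which this maximum is attained shows that
\begin{equation}\label{dom}
\max_i|\im(\omega U_i)|\ge(gKk_g+1)\,|m| .
\end{equation}

For $\omega=1$, \eqref{dom} forces $m=0$. Then $U\in\ZZ^g$, and so $U=k$.

For $\omega=\tau$, \eqref{dom} now gives $gK|m|<T$. In the $i$-th row of $Tk=(\im\Omega)m$, the off-diagonal terms therefore contribute less than $T\le Tk_i$. So the diagonal term is present and positive. That is, $\xi_i\ne0$ and $m_i>0$. This proves \eqref{bethe} and \eqref{dlog}, and $m=T(\im\Omega)^{-1}k$ is unique.

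Conversely, \eqref{bethe} makes $\cL_1$ and $\cL_\tau$ trivial by Theorem \ref{t:kr} (3). It remains to find the degree. The theta function $\vartheta(z)=\theta(zk+z_\cF)$ in that theorem satisfies
$$
\vartheta(z+1)=\vartheta(z),\qquad\vartheta(z+\tau)={\rm const}\cdot e^{-2\pi i(k\cdot m)z}\vartheta(z).
$$
It has $k\cdot m$ zeros on $E$, so $I_\cF$ has degree $k\cdot m$.
\end{proof}

\begin{theorem}\label{t:count}
For every $\tau$, the total multiplicity of $\cS_{g,d}(\tau)$ is $A_g(d)$. For fixed $d$, and $\tau$ outside finitely many ${\rm SL}(2,\ZZ)$ orbits, every point of $\bigcup_g\cS_{g,d}(\tau)$ is square-free and has multiplicity one.
\end{theorem}

\begin{proof}
Fix $k$, and fix $m\in\ZZ^g_{>0}$ with $k\cdot m=d$. The matrix $\p U/\p c$ is invertible at the center of $V$. So the equation $U=k$ defines a smooth germ $c=c(\xi)$. On this germ the functions
$$
\tilde\xi_i:=\xi_i\exp\Big(\frac1{m_i}\sum_j\rho_{ij}m_j\Big)
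$$
are again coordinates, and $2\pi i(\Omega m)_i=m_i\log\tilde\xi_i$. The second condition in \eqref{bethe} becomes
\begin{equation}\label{binom}
\tilde\xi_i^{\,m_i}=e^{2\pi ik_i\tau},\qquad i=1,\dots,g .
\end{equation}
For large $T$ this system has $m_1\cdots m_g$ solutions. They are non-degenerate, and no $\xi_i$ vanishes. By Theorem \ref{t:kr} (3), the equations \eqref{bethe} are local equations for \eqref{def-S} near such a solution, so its multiplicity is one.

By Lemma \ref{l:cusp} and Proposition \ref{p:eq}, each point of $\cS_{g,d}(\tau)$ with $T$ large arises exactly once in this way. Summing over $(k,m)$ gives $A_g(d)$. Theorem \ref{t:finite} extends this count to all $\tau$. In particular $\cS_{g,d}$ is empty unless $\tfrac12g(g+1)\le d$.

The points of $\cS_{g,d}$ at which $\ell$ has a multiple root, or the multiplicity exceeds one, form a closed analytic subset. Its image in $\HH$ is analytic by properness. It contains no point with large $T$, so it is discrete. Rescaling $z$ shows that it is invariant under ${\rm SL}(2,\ZZ)$. Since it meets the standard fundamental domain in a compact set, it consists of finitely many orbits.
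\end{proof}

\begin{corollary}\label{c:locus}
Theorem \ref{main} (3) holds.
\end{corollary}

\begin{proof}
Let $E$ be $d$-general and $\ell\in\cS_{g,d}(\tau)$. Send $\cF\in\Pic^{g-1}X_\ell$ to the pull-back of the theta divisor under the map $E\to\Pic^{g-1}X_\ell$, $z\mapsto\cF\otimes\cL_z$. This defines a morphism $\Pic^{g-1}X_\ell\to{\rm Sym}^dE$.

The image of $\cF$ determines $I_\cF$ up to a constant. So it determines the class of $\ell$, and then $\cF$, because no non-zero translation fixes $\ell$. These morphisms are therefore injective, with pairwise disjoint closed images. For general $\cF$ the pull-back is reduced, by the transversality of a general translate \cite{Kl}. By \eqref{locus}, the reduced divisors in the images are exactly the points of $\mathcal A_d(E)$.
\end{proof}

\begin{example}
The first values of $A_g(d)$ are
$$
\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&8\\ \hline
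g=1&1&3&4&7&6&12&8&15\\
g=2&&&1&3&9&15&30&45\\
g=3&&&&&&1&3&9
\end{array}
$$
The first row counts the lattices $\Lambda'\supset\Lambda$ of index $d$, with $I=2\wp(z;\Lambda')$. The second row begins with $6\wp$, followed by the three potentials $6\wp(z)+2\wp(z-\tfrac12\omega_i)$.
\end{example}

\begin{remark}
For $g=2$ there is an independent check. The complementary elliptic quotient makes $X_\ell$ a torus cover in the stratum $\mathcal H(2)$. The number of such covers of degree $d$ is $3A_2(d)$ \cite{EMS}, and the factor $\tfrac13$ agrees with the Lyapunov exponent computed by Bainbridge \cite{Ba}.
\end{remark}

\section{The four species and even potentials}\label{s:even}

Each root $e$ of $\ell\in\cS_{g,d}(\tau)$ defines a character $\omega\mapsto M_\omega(e)=\tfrac12\Delta_\omega(e)=\pm1$ of $\Lambda$, which we call its \emph{species}. This extends the classical division of Lam\'e functions into four families. Let $\chi_0,\dots,\chi_3$ be the characters with
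$$
(\chi(1),\chi(\tau))=(+,+),\ (+,-),\ (-,+),\ (-,-).
$$
The \emph{type} of $\ell$ is $\mu=(\mu_0,\dots,\mu_3)$, where $\mu_i$ is the number of roots of species $\chi_i$, counted with their orders. We form the series
$$
\mathcal G=x_0+\sum_{g,d\ge1}\ \sum_{\ell\in\cS_{g,d}(\tau)}{\rm mult}(\ell)\,x_0^{\mu_0}x_1^{\mu_1}x_2^{\mu_2}x_3^{\mu_3}\,t^d ,
$$
in which the first term stands for the constant potential. Let $\mathcal N$ be the set of $\nu\in\ZZ^4$ with $\nu_0+1\equiv\nu_1\equiv\nu_2\equiv\nu_3\pmod2$, and write $\|\nu\|^2=\sum\nu_i^2$.

\begin{theorem}\label{t:type}
For every $\tau$, after the substitution $x_i=y_i+y_i^{-1}$,
\begin{equation}\label{G}
\mathcal G=\prod_{j\ge1}(1-t^{2j})^{-6}\sum_{\nu\in\mathcal N}y_0^{\nu_0}y_1^{\nu_1}y_2^{\nu_2}y_3^{\nu_3}\,t^{(\|\nu\|^2-1)/2}.
\end{equation}
\end{theorem}

\begin{proof}
The type is locally constant on $\cS_{g,d}$. By Theorem \ref{t:finite} we may take $T$ large and use the solutions of \eqref{binom}. Lemma \ref{l:cusp} gives the values of $M_1$ at the roots, so we only have to find those of $M_\tau$.

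The form $d\log M_\tau$ is odd under $\iota$. Its integral between two branch points is thus half of the corresponding period. By \eqref{bethe} and \eqref{dlog}, its periods over $a_j$ and $b_j$ are $-2\pi im_j$ and $2\pi im_j'$. Hence the values of $M_\tau$ at the two roots in $D_j$ are
$$
(-1)^{m_j'}M_\tau(0)\quad\text{and}\quad(-1)^{m_j'+m_j}M_\tau(0).
$$
If $m_j$ is odd they are opposite. If $m_j$ is even they are equal, and multiplying $\tilde\xi_j$ by $e^{2\pi i/m_j}$ changes the parity of $m_j'$ without affecting the other $m_i'$. So each sign occurs for half of the $m_j$ values of $\tilde\xi_j$.

Next, the real $\kappa$-axis is homologous to $\sum a_j$ in the sphere with holes. Integrating the odd form $d\log(e^{-\tau\kappa}M_\tau)$ over half of this axis gives $M_\tau(0)=(-1)^{\sum m_j}$.

Put $(x,x')=(x_0,x_1)$ for even $k$ and $(x,x')=(x_2,x_3)$ for odd $k$. We have shown that
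$$
\mathcal G=\frac12\sum_{s=\pm1}(x_0+sx_1)\prod_{k\ge1}F_k^s,
$$
where, with sums over $m\ge1$,
$$
F_k^s=1+s\,xx'\sum_{m\ {\rm odd}}m\,t^{km}+(x^2+x'^2)\sum_{m\ {\rm even}}\tfrac12m\,t^{km}.
$$
With $x=y+y^{-1}$ and $x'=y'+y'^{-1}$, summing the two series gives
$$
F_k^s=(1-t^{2k})^{-2}\prod_{a,b=\pm1}(1+s\,t^ky^ay'^b).
$$
Also $x_0+x_1=y_0(1+y_0^{-1}y_1^{-1})(1+y_0^{-1}y_1)$. Four applications of Jacobi's triple product identity show that $(x_0+x_1)\prod F_k^{+1}$ equals $\prod(1-t^{2j})^{-6}$ times
$$
y_0\sum_{l\in\ZZ^4}(y_0y_1)^{l_1}\Big(\frac{y_0}{y_1}\Big)^{l_2}(y_2y_3)^{l_3}\Big(\frac{y_2}{y_3}\Big)^{l_4}\,t^{\,l_1^2+l_1+l_2^2+l_2+l_3^2+l_4^2}.
$$
This is the sum in \eqref{G}, extended to all $\nu$ with $\nu_0+\nu_1$ odd and $\nu_2+\nu_3$ even. The term $s=-1$ is obtained by changing the signs of $y_1$ and $y_3$. The average over $s$ therefore imposes $\nu_1\equiv\nu_3\pmod2$.
\end{proof}

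Expanding $y^\nu+y^{-\nu}$ as a Chebyshev polynomial in $x$, we obtain the count for each type.

\begin{corollary}
Every type satisfies $\mu\in\mathcal N$ and $2d+1=\|\mu\|^2+4h$ for an integer $h\ge0$. The total multiplicity of the spectral polynomials of type $\mu$ and degree $d$ is the coefficient of $t^h$ in
$$
\prod_{j\ge1}(1-t^j)^{-6}\ \prod_{i=0}^3\Big(1+\sum_{j\ge1}(-1)^j\,\frac{\mu_i+2j}{\mu_i+j}\binom{\mu_i+j}{j}\,t^{j(j+\mu_i)}\Big).
$$
\end{corollary}

For $h=0$ the count is one; these are the exceptional covers of Treibich and Verdier \cite{TV, T1}.

We turn to even potentials. Their relation with theta characteristics is well known (cf.~\cite{T2}), and we need it in the following form.

\begin{lemma}\label{l:signs}
Let $\ell$ be square-free of degree $2g+1$, and let $I$ be an even potential with spectral polynomial $\ell$. Write $I=n(n+1)z^{-2}+O(1)$ with $n\ge0$. For each root $e$ of $\ell$ we have $\psi(-z,e)=\epsilon_e\psi(z,e)$ with $\epsilon_e=\pm1$, and
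\begin{equation}\label{signs}
\sum_e\epsilon_e=(-1)^n(2n+1).
\end{equation}
The map $I\mapsto(\epsilon_e)$ is a bijection from the set of such $I$ onto the set of sign vectors with $\sum\epsilon_e\equiv1\pmod4$.
\end{lemma}

\begin{proof}
Since $I$ is even, \eqref{ode} has Frobenius solutions
$$
w_-=z^{-n}\sum_{j\ge0}\gamma_j^-(B)z^{2j},\qquad w_+=z^{n+1}\sum_{j\ge0}\gamma_j^+(B)z^{2j},
$$
where $\gamma_0^\pm=1$ and $\gamma_j^\pm$ is a polynomial of degree at most $j$. By uniqueness, $P$ changes sign under $z\mapsto-z$. Hence
$$
Pw_-=f_-(B)\,w_+,\qquad Pw_+=f_+(B)\,w_-,\qquad f_-f_+=\ell .
$$

The operator $P$ is a linear combination of the Lax operators $(L^{j+1/2})_+$ with $0\le j\le g$. So its coefficient of $\p_z^{2g+1-j}$ has a pole of order at most $j$ at $0$, and $P$ lowers the order of a Laurent series by at most $2g+1$. Comparing the coefficients of $z^{n+1}$ and of $z^{-n}$, we see that $f_\pm$ are polynomials with $\deg f_-\le g+n+1$ and $\deg f_+\le g-n$. Both are equalities, since $\deg\ell=2g+1$.

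At a root $e$ of $f_\pm$, the solutions killed by $P$ are the multiples of $w_\pm$. Thus $\epsilon_e=(-1)^n$ at the roots of $f_-$, and $\epsilon_e=-(-1)^n$ at those of $f_+$. This proves \eqref{signs}, whose right side is congruent to $1$ modulo $4$.

By \eqref{sym}, the even potentials correspond to the bundles with $\iota^*\cF\cong\cF$, that is, to the $4^g$ theta characteristics. There are also $4^g$ admissible sign vectors. So it is enough to prove injectivity.

Lift $\iota$ to $\cF(\infty)$ so that it acts trivially on the fiber at $\infty$. Then $\iota^*\psi(z,\cdot)=\psi(-z,\cdot)$ by uniqueness, and so $\iota$ acts on the fiber at $e$ by $\epsilon_e$. If $\cF$ and $\cF'$ have the same signs, then $\iota$ acts trivially on $\cF'\otimes\cF^{-1}$ at every fixed point. This bundle descends to a bundle of degree zero on $\mathbb P^1$, and is trivial.
\end{proof}

\begin{theorem}\label{t:even}
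Let $d=\sum\tfrac12n_i(n_i+1)+2h$. On a $d$-general torus, the number of finite-gap potentials \eqref{even} is the coefficient of $t^h$ in $\prod_{j\ge1}(1-t^j)^{-6}$.
\end{theorem}

\begin{proof}
Let $I$ be an even finite-gap potential of degree $d$. Let $\nu_j$ be the sum of its signs $\epsilon_e$ over the roots of species $\chi_j$. The potential $I(z+\tfrac12\omega_i)$ is also even, and its signs are $M_{\omega_i}(e)\epsilon_e$. By \eqref{signs}, $I$ has the prescribed integers $n_i$ at the half periods if and only if
\begin{equation}\label{hadamard}
\sum_{j=0}^3\chi_j(\omega_i)\,\nu_j=(-1)^{n_i}(2n_i+1),\qquad i=0,\dots,3 .
\end{equation}
Write the right side as $1+4\beta_i$ with $\beta_i\in\ZZ$. The unique solution of \eqref{hadamard} is $\nu_j=\delta_{j0}+\sum_i\chi_j(\omega_i)\beta_i$. It satisfies
$$
\nu\in\mathcal N,\qquad\sum\nu_j\equiv1\pmod4,\qquad\|\nu\|^2=1+\sum n_i(n_i+1).
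$$

By Lemma \ref{l:signs}, the number of even potentials with this $\nu$ and with a given spectral polynomial of type $\mu$ is the coefficient of $y^\nu$ in $\prod(y_j+y_j^{-1})^{\mu_j}$. All multiplicities are one. So the total number is the coefficient of $y^\nu t^d$ in $\mathcal G$. Since $d=\tfrac12(\|\nu\|^2-1)+2h$, the result follows from \eqref{G}.
\end{proof}

\section{Real spectra and partitions}\label{s:real}

Let $\ell\in\cS_{g,d}(\tau)$ be square-free. For $\omega=1,\tau$ we may write
$$
d\log M_\omega=\omega\,Q_\omega(B)\,\frac{dB}{2C},
$$
with $Q_\omega$ monic of degree $g$. The next lemma is an instance of the method of period preserving deformations (cf.~\cite{GS}).

\begin{lemma}\label{l:trans}
If $Q_1$ and $Q_\tau$ are coprime, then $\ell$ has multiplicity one.
\end{lemma}

\begin{proof}
Extend $d\log M_\omega$ to nearby curves as a form $\Psi_\omega$ with singular part $\omega\,d\kappa$ and constant $a$-periods. Let $(\dot e)$ be a variation of the roots, with $\sum\dot e=0$, in the kernel of the linearization of \eqref{def-S}. Then all periods of $\Psi_1$ and $\Psi_\tau$ are stationary.

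The variation of $\tfrac12\int_{\iota x}^x\Psi_\omega$ at fixed $B$ is therefore a single-valued odd function on $X_\ell$. It vanishes at $\infty$. Near a root $e$ it differs from $-\dot e\,\Psi_\omega/dB$ by a holomorphic function, and it has no other poles. So it equals $\omega S_\omega(B)/2C$ for a polynomial $S_\omega$ with
$$
\deg S_\omega\le g,\qquad S_\omega(e)=-\dot e\,Q_\omega(e).
$$
The polynomial $S_1Q_\tau-S_\tau Q_1$ has degree at most $2g$ and vanishes at $2g+1$ points, so it is zero. By coprimality, $(S_1,S_\tau)=\lambda(Q_1,Q_\tau)$ for a constant $\lambda$. Then $\dot e=-\lambda$ for every $e$, and $\sum\dot e=0$ gives $\lambda=0$.
\end{proof}

We recall the self-adjoint theory \cite[Chapter 1]{GH}. If a periodic finite-gap potential is real and pole-free on $\RR$, then $\ell$ has real simple roots $e_0>\dots>e_{2g}$, and the spectrum of $-\p_x^2+I$ is $\{-B\mid B \in \RR,\ \ell(B)\le0\}$. Conversely, every $\ell$ with real simple roots belongs to a potential which is real and pole-free on $\RR$.

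We call $[e_{2j-1},e_{2j-2}]$ the $j$-th band and $[e_{2j},e_{2j-1}]$ the $j$-th open gap, for $1\le j\le g$. In the usual numbering, which includes the closed gaps, the $j$-th open gap has number $k_j$, where $k_0=0$ and
\begin{equation}\label{labels}
k_j-k_{j-1}=\frac1\pi\Big|\int_{e_{2j-1}}^{e_{2j-2}}d\log M_1\Big| .
\end{equation}
We also put $m_j=\frac1\pi\big|\int_{e_{2j}}^{e_{2j-1}}d\log M_\tau\big|$. Theorem \ref{main-real} is then a consequence of the following statement.

\begin{theorem}\label{t:real}
Let $\tau\in i\RR_{>0}$. For each partition of $d$, with distinct parts $k_1<\dots<k_g$ of multiplicities $m_1,\dots,m_g$, exactly one $\ell\in\cS_{g,d}(\tau)$ has real simple roots and labels $(k,m)$. No other point of $\cS_{g,d}(\tau)$ has real simple roots.
\end{theorem}

\begin{proof}
Let $\mathcal R\subset\cS_{g,d}$ be the set of points over $i\RR_{>0}$ with real simple roots. We show that $\mathcal R\to i\RR_{>0}$ is a covering, and then count at the cusp.

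At a point of $\mathcal R$, uniqueness gives $\overline{M_\omega(\bar x)}=M_{\bar\omega}(x)$. So $Q_1$ and $Q_\tau$ are real. The integral of $d\log M_1$ over an open gap is real and lies in $\pi i\ZZ$, hence it is zero. Thus the $g$ zeros of $Q_1$ lie one inside each open gap. In the same way, the $g$ zeros of $Q_\tau$ lie one inside each band.

By Lemma \ref{l:trans}, $\cS_{g,d}$ is locally a graph over $\HH$. It is invariant under $(\ell,\tau)\mapsto(\bar\ell,-\bar\tau)$, so this graph is real over the imaginary axis. Hence $\mathcal R\to i\RR_{>0}$ is a local homeomorphism.

On each band, $M_1$ moves monotonically along the unit circle, starting and ending in $\{\pm1\}$. So $\Delta_1$ takes both values $\pm2$ there. Likewise $\Delta_\tau$ takes both values $\pm2$ on each open gap. Since $\Delta_1$ and $\Delta_\tau$ vary continuously on $\cS_{g,d}$, no band or gap can shrink to a point along a convergent sequence. Therefore $\mathcal R$ is closed in $\cS_{g,d}$, and it is a covering by Theorem \ref{t:finite}. The labels are integers, so they are constant on its sheets.

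Now let $T$ be large. By Lemma \ref{l:hill} and \eqref{dlog}, the labels agree with the vectors $(k,m)$ of \S\ref{s:cusp}. The roots of \eqref{ell} are real and simple exactly when $c$ is real and all $\xi_j>0$. In that case the cycles over the gaps and the bands generate the homology, and the periods of $\phi_j$ and $\Psi$ over the bands are purely imaginary. So $U$ is real and $e^{\rho_{ij}}>0$.

It follows that $c(\xi)$ is real for real $\xi$. It also follows that, after multiplying each $\tilde\xi_i$ by a fixed $m_i$-th root of unity, $\xi\mapsto\tilde\xi$ is a real change of coordinates which preserves the positive orthant. Since $e^{2\pi i\tau}>0$, the system \eqref{binom} has exactly one solution in this orthant.
\end{proof}

\begin{example}
For $d=4$ there are ten spectral polynomials, of which five are self-adjoint spectra. The partitions $4$, $2+2$ and $1+1+1+1$ give one gap. The partition $2+1+1$ opens the first two gaps, and $3+1$ opens the first and the third.
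\end{example}

\section{Pre-modular forms $Z_{g,d}(\sigma;\tau)$}\label{s:pre}

Finally we carry out the construction of \cite{LW} on $\cS_{g,d}$. For $x\in Y_\ell$ write $M_1(x)=e^{-2\pi is}$ and $M_\tau(x)=e^{2\pi ir}$ with $r,s\in\CC$. With $\eta_1,\eta_2$ the quasi-periods of $\zeta$, put
$$
\sigma_\ell(x)=r+s\tau\in E,\qquad\z_\ell(x)=\zeta(r+s\tau)-r\eta_1-s\eta_2 .
$$
Since $\log M_\tau-\tau\log M_1=O(\kappa^{-1})$, the map $\sigma_\ell$ extends to $X_\ell$ with $\sigma_\ell(\infty)=0$. For the Lam\'e curve, $\sigma_\ell$ and $\z_\ell$ are the addition map and the function $\z_n$ of \cite{LW}.

The degree of $\sigma_\ell$ is $d$. Indeed, it is locally constant on $\cS_{g,d}$, and every connected component reaches the cusp by Theorem \ref{t:finite}. There $d\sigma_\ell=-\sum m_j\phi_j$ by \eqref{dlog}. The bilinear relations give the area $m\cdot(\im\Omega)m=Td$, while $E$ has area $T$.

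Let $Z(\sigma;\tau)$ be the Hecke function, defined by the same expression as $\z_\ell$ with $r,s$ the \emph{real} coordinates of $\sigma$. For $\sigma\ne0$ set
$$
Z_{g,d}(\sigma;\tau)=\prod_{\ell\in\cS_{g,d}(\tau)}\ \prod_{x\in\sigma_\ell^{-1}(\sigma)}\big(Z(\sigma;\tau)-\z_\ell(x)\big),
$$
with multiplicities in both products. For $(g,d)=(n,\tfrac12n(n+1))$ this is $Z_n$.

\begin{theorem}\label{t:pre}
For each non-zero $N$-torsion point $\sigma$, $Z_{g,d}(\sigma;\tau)$ is a modular form of weight $dA_g(d)$ for $\Gamma(N)$.

If $Z_{g,d}(\sigma;\tau)=0$ for some $\sigma\notin E_\tau[2]$, then there is $\ell\in\cS_{g,d}(\tau)$ such that
\begin{equation}\label{mfe}
\triangle u+e^u=8\pi\sum n_j\delta_{p_j}\quad\text{on }E_\tau
\end{equation}
is solvable for every potential $\sum n_j(n_j+1)\wp(z-p_j)$ in the $g$-dimensional family with spectral polynomial $\ell$.
\end{theorem}

\begin{proof}
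Fix the real coordinates of $\sigma$. By Theorem \ref{t:finite}, $Z_{g,d}$ is the norm of a holomorphic function on a finite branched covering of $\HH$, so it is holomorphic. It has $dA_g(d)$ factors, each homogeneous of degree $-1$ in the lattice. This gives the transformation law.

As ${\rm SL}(2,\ZZ)$ permutes the torsion points, it remains to bound the factors for $T\to\infty$ and bounded ${\rm Re}\,\tau$. By Legendre's relation,
\begin{equation}\label{harm}
Z(\sigma_\ell(x);\tau)-\z_\ell(x)=\frac iT\big(\bar\tau\log|M_1(x)|-\log|M_\tau(x)|\big).
\end{equation}
By \eqref{dlog}, $\log M_1=\kappa+O(\kappa^{-1})$ and $\sigma_\ell=O(\kappa^{-1})$, uniformly for large $T$. So for a large fixed $R$ the fiber $\sigma_\ell^{-1}(\sigma)$ lies in $|B|\le R$, and the right side of \eqref{harm} is uniformly bounded on $|B|=R$. It is harmonic on $Y_\ell$, so the maximum principle gives the bound.

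If a factor vanishes, then $|M_1(x)|=|M_\tau(x)|=1$ by \eqref{harm}. If $\sigma\notin E[2]$, these multipliers are not both $\pm1$. So for every $\cF$ the solutions $w_1=\psi(\cdot,x)$ and $w_2=\psi(\cdot,\iota x)$ are independent. Normalize their Wronskian to one. Then
$$
u=\log8-2\log\big(|w_1|^2+|w_2|^2\big)
$$
is doubly periodic. It satisfies $\triangle u+e^u=0$ away from the $p_j$ by Liouville's formula, and $u=4n_j\log|z-p_j|+O(1)$ near $p_j$. Hence it solves \eqref{mfe}.
\end{proof}

\begin{remark}
With several sources, \eqref{mfe} may have further solutions whose linear equation is not of finite-gap type. These are not detected by $Z_{g,d}$; they belong to the theory developed in \cite{CWW}.
\end{remark}

\end{document}
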